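# Short proofs of Raeburn's theorems on deformed Fell bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raeburn proved that deforming the Fell bundle of a higher-rank graph algebra by a group 2-cocycle gives the universal C\*-algebra for the twisted Cuntz–Krieger relations. We prove this by tensoring with a projective representation that cancels the cocycle. No gauge action, AF core or uniqueness theorem is needed. The same device gives an explicit inequality between the norms of two deformations of any Fell bundle. From it we deduce Raeburn's second theorem: over an amenable group, the deformations form a continuous C\*-bundle.

## 1. The theorems

All groups carrying Fell bundles are discrete, and all 2-cocycles are normalised. Let $B=(B_g)_{g\in G}$ be a Fell bundle and let $\sigma\in Z^2(G,\mathbb T)$. The deformed bundle $B(\sigma)$ has the same fibres, with operations
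$$
b\cdot_\sigma c=\sigma(g,h)\,bc,\qquad b^{*_\sigma}=\overline{\sigma(g,g^{-1})}\,b^*\qquad(b\in B_g,\ c\in B_h).
$$
A *representation* of $B(\sigma)$ in a C\*-algebra $A$ is therefore a family of linear maps $\rho_g:B_g\to A$ such that
$$
\rho_g(b)\rho_h(c)=\sigma(g,h)\,\rho_{gh}(bc),\qquad
\rho_g(b)^*=\overline{\sigma(g,g^{-1})}\,\rho_{g^{-1}}(b^*). \tag{1}
$$
Each $\rho_g$ is contractive, by the C\*-identity. The algebra $C^*(B(\sigma))$ is generated by a universal representation $\pi^\sigma$. We write $\Gamma_c(B)$ for the algebraic direct sum of the fibres.

Raeburn also requires $\rho_e$ to be nondegenerate. This holds automatically once $A$ is replaced by the C\*-algebra generated by the range of $\rho$, because an approximate identity of $B_e$ acts as one on every fibre.

### Twisted graph algebras

Let $\Lambda$ be a row-finite $k$-graph with no sources [KP], and let $\eta:\Lambda\to G$ be a functor into an arbitrary group. Call a family $(T_\lambda)_{\lambda\in\Lambda}$ in a C\*-algebra a *$\sigma$-family* if

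- (CK1) the $T_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
- (CK2) $T_\lambda T_\mu=\sigma(\eta(\lambda),\eta(\mu))\,T_{\lambda\mu}$ whenever $s(\lambda)=r(\mu)$;
- (CK3) $T_\lambda^*T_\lambda=T_{s(\lambda)}$ for all $\lambda$;
- (CK4) $T_v=\sum_{\lambda\in v\Lambda^n}T_\lambda T_\lambda^*$ for all $v\in\Lambda^0$ and $n\in\mathbb N^k$.

By definition, $C^*(\Lambda)$ is generated by a universal $1$-family $(s_\lambda)$. Put
$$
B_g=\overline{\operatorname{span}}\{s_\lambda s_\mu^*:\eta(\lambda)\eta(\mu)^{-1}=g\}\subset C^*(\Lambda). \tag{2}
$$
Clearly $B_g^*=B_{g^{-1}}$ and $s_\lambda=s_\lambda s_{s(\lambda)}^*\in B_{\eta(\lambda)}$. Each $s_\mu^*s_\nu$ is a finite sum of terms $s_\alpha s_\beta^*$ with $\mu\alpha=\nu\beta$ [KP, Lemma 3.1]. For these terms $\eta(\alpha)\eta(\beta)^{-1}=\eta(\mu)^{-1}\eta(\nu)$, so $B_gB_h\subset B_{gh}$. Thus (2) is a Fell bundle under the operations of $C^*(\Lambda)$.

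The main theorem of [R] is the following.

**Theorem A** ([R, Theorem 4.2]). *Let $B$ be the bundle (2) and let $\sigma\in Z^2(G,\mathbb T)$. The elements $t_\lambda=\pi^\sigma_{\eta(\lambda)}(s_\lambda)$ form a $\sigma$-family in $C^*(B(\sigma))$. For every $\sigma$-family $(T_\lambda)$ in a C\*-algebra $A$, there is a homomorphism $C^*(B(\sigma))\to A$ sending each $t_\lambda$ to $T_\lambda$.*

### Continuous bundles

Now let $B$ be any Fell bundle over $G$. Let $Z$ be a discrete abelian group and let $\zeta\in Z^2(G,Z)$. The corresponding central extension $q:H\to G$ is $H=Z\times G$, with product $(z,g)(w,h)=(zw\zeta(g,h),gh)$.

The pullback $q^*B$ is the Fell bundle over $H$ whose fibre over $(z,g)$ is $\{z\}\times B_g$. For $b\in B_g$ and $c\in B_h$, its operations are
$$
(z,b)(w,c)=(zw\zeta(g,h),\,bc),\qquad (z,b)^*=(z^{-1}\zeta(g,g^{-1})^{-1},\,b^*). \tag{3}
$$
Comparing (1) and (3) shows that, for each $\gamma\in\widehat Z$, the formula
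$$
\rho^\gamma(z,b)=\gamma(z)\,\pi_g^{\gamma\circ\zeta}(b)\qquad(b\in B_g)
$$
defines a representation of $q^*B$. It induces a surjection $\rho^\gamma:C^*(q^*B)\to C^*(B(\gamma\circ\zeta))$. Write $\hat x(\gamma)=\rho^\gamma(x)$.

The other principal result of [R], in its stronger form, is the following.

**Theorem B** ([R, Theorems 6.1 and 6.5]). *If $G$ is amenable, there is a continuous C\*-bundle $E$ over $\widehat Z$ with fibres $E_\gamma=C^*(B(\gamma\circ\zeta))$ such that $x\mapsto\hat x$ is an isomorphism of $C^*(q^*B)$ onto the algebra $\Gamma(E)$ of continuous sections.*

## 2. Earlier proofs and what is new

**Theorem A.** Raeburn's proof has five stages:

1. Construct a gauge action of $\mathbb T^k$ on $C^*(B(\sigma))$.
2. Use it to identify this algebra with the algebra of a second Fell bundle, over $\mathbb Z^k$.
3. Represent the AF core by means of matrix units.
4. Extend this representation to the other fibres by a norm estimate.
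5. Check that the extension is multiplicative.

He points out a shorter alternative in [R, Remark 4.5]: after constructing the gauge action, apply the twisted gauge-invariant uniqueness theorem of Kumjian, Pask and Sims [KPS1, Corollary 7.7]. That moves the structural work into the cited theorem. These are the simplest earlier proofs I know.

The proof in Section 4 removes all five stages and uses no uniqueness theorem. It needs only the defining universal properties of $C^*(\Lambda)$ and $C^*(B(\sigma))$, and the fact that $a\mapsto a\otimes u$ is isometric when $u$ is unitary.

**Theorem B.** Raeburn follows Anderson–Paschke [AP] and Rieffel [Ri] in proving the two halves of continuity separately. Upper semicontinuity comes from the theory of $C(\widehat Z)$-algebras and an identification of the fibres. Lower semicontinuity comes from regular representations on Hilbert modules and Exel's theorem that the full and reduced algebras agree over an amenable group [E].

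A similar division is used for twisted graph algebras in [KPS2]. Buss and Echterhoff [BE] recover Raeburn's bundle from a more general deformation theory for locally compact groups, based on coactions and Landstad duality.

Here both halves follow from one symmetric inequality, Proposition 2. Its proof needs no Hilbert modules, reduced algebras or coactions, and it gives an explicit modulus of continuity.

**Credit for the ingredients.** Tensoring with a projective representation is a familiar operation. Yamashita [Y, Section 3] realises reduced deformations in this way, and Raeburn uses the untwisted version in [R, Appendices A and C]. Comparing nearby rotation algebras by dilation and compression is an idea of Gerhold and Shalit [GS], who use Weyl unitaries; I use a Følner vector in a twisted regular representation. The last two steps of Section 5 are standard arguments with central characters and partitions of unity.

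What I claim as new is the proof of Theorem A, the inequality of Proposition 2 for arbitrary Fell bundles, and its use to prove Theorem B. No result of [R] is assumed.

## 3. Changing the cocycle

For $\omega\in Z^2(G,\mathbb T)$, define unitaries $u_g=u_g^\omega$ on $\ell^2(G)$ by
$$
u_g\delta_h=\omega(g,h)\,\delta_{gh}.
$$
The cocycle identity gives
$$
u_e=1,\qquad u_gu_h=\omega(g,h)\,u_{gh},\qquad u_g^*=\overline{\omega(g,g^{-1})}\,u_{g^{-1}}. \tag{4}
$$
In particular, the operations of $B(\omega)$ are the ordinary operations on the algebraic tensors $b\otimes u_g$, $b\in B_g$. Hence they satisfy the algebraic axioms of a Fell bundle, and $b^{*_\omega}\cdot_\omega b=b^*b$. The norm and positivity axioms are then inherited from $B$.

Tensor products of C\*-algebras are spatial.

**Lemma 1.** *Maps $\rho_g:B_g\to A$ form a representation of $B(\sigma)$ if and only if the maps*
$$
\tilde\rho_g(b)=\rho_g(b)\otimes u_g^\omega\in A\otimes\mathcal B(\ell^2(G))
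$$
*form a representation of $B(\sigma\omega)$.*

*Proof.* By (4),
$$
\tilde\rho_g(b)\tilde\rho_h(c)=\omega(g,h)\,\rho_g(b)\rho_h(c)\otimes u_{gh},\qquad
\tilde\rho_g(b)^*=\overline{\omega(g,g^{-1})}\,\rho_g(b)^*\otimes u_{g^{-1}}.
$$
Each map $a\mapsto a\otimes u_g$ is a linear isometry. So $\tilde\rho_g$ is linear exactly when $\rho_g$ is, and (1) holds for $(\tilde\rho,\sigma\omega)$ exactly when it holds for $(\rho,\sigma)$. ∎

## 4. Proof of Theorem A

Take $u=u^{\bar\sigma}$. Given any elements $T_\lambda$ of a C\*-algebra $A$, put $S_\lambda=T_\lambda\otimes u_{\eta(\lambda)}$. By (4),
$$
S_v=T_v\otimes1,\qquad S_\lambda^*S_\lambda=T_\lambda^*T_\lambda\otimes1,\qquad S_\lambda S_\lambda^*=T_\lambda T_\lambda^*\otimes1,
$$
and, when $s(\lambda)=r(\mu)$,
$$
S_\lambda S_\mu=\overline{\sigma(\eta(\lambda),\eta(\mu))}\;T_\lambda T_\mu\otimes u_{\eta(\lambda\mu)}.
$$
Therefore
$$
(T_\lambda)\text{ is a }\sigma\text{-family}\iff (T_\lambda\otimes u_{\eta(\lambda)})\text{ is a }1\text{-family}. \tag{5}
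$$

By Lemma 1, the maps $b\mapsto\pi_g^\sigma(b)\otimes u_g$ form a representation of the undeformed bundle $B$. They therefore carry the $1$-family $(s_\lambda)$ to a $1$-family, namely $(t_\lambda\otimes u_{\eta(\lambda)})$. By (5), $(t_\lambda)$ is a $\sigma$-family.

Now let $(T_\lambda)$ be any $\sigma$-family in $A$. By (5), there is a homomorphism
$$
\Phi:C^*(\Lambda)\to A\otimes\mathcal B(\ell^2(G)),\qquad \Phi(s_\lambda)=T_\lambda\otimes u_{\eta(\lambda)}.
$$
By (4), $\Phi$ sends each spanning element $s_\lambda s_\mu^*$ of $B_g$ into $A\otimes u_g$. This subspace is isometric to $A$, so it is closed and contains all of $\Phi(B_g)$. We can thus define $\rho_g:B_g\to A$ by
$$
\Phi(b)=\rho_g(b)\otimes u_g\qquad(b\in B_g).
$$
The restrictions of $\Phi$ to the fibres form a representation of $B=B(\sigma\bar\sigma)$. By Lemma 1, $\rho$ is a representation of $B(\sigma)$. The induced homomorphism $C^*(B(\sigma))\to A$ sends $t_\lambda$ to $\rho_{\eta(\lambda)}(s_\lambda)=T_\lambda$. ∎

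## 5. Proof of Theorem B

For $a=\sum_g a_g\in\Gamma_c(B)$, write
$$
\|a\|_\sigma=\Big\|\sum_g\pi_g^\sigma(a_g)\Big\|,\qquad \|a\|_{\ell^1}=\sum_g\|a_g\|.
$$
Then $\|a\|_\sigma\le\|a\|_{\ell^1}$ for every $\sigma$.

**Proposition 2.** *Let $B$ be a Fell bundle over any group $G$, and let $K\subset G$ be finite and nonempty. For all $a\in\Gamma_c(B)$ and $\sigma,\tau\in Z^2(G,\mathbb T)$,*
$$
\big|\,\|a\|_\sigma-\|a\|_\tau\big|\le
\sum_g\|a_g\|\left(\frac{|gK\setminus K|}{|K|}+\max_{h\in K}|\sigma(g,h)-\tau(g,h)|\right). \tag{6}
$$
*If $G$ is amenable, then $\sigma\mapsto\|a\|_\sigma$ is continuous for the topology of pointwise convergence.*

*Proof.* Put $\omega=\bar\sigma\tau$ and $u=u^\omega$, and represent $C^*(B(\sigma))$ faithfully on a Hilbert space $\mathcal H$. By Lemma 1, the maps $b\mapsto\pi_g^\sigma(b)\otimes u_g$ represent $B(\tau)$, so
$$
\Big\|\sum_g\pi_g^\sigma(a_g)\otimes u_g\Big\|\le\|a\|_\tau.
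$$
Let $\xi=|K|^{-1/2}\sum_{h\in K}\delta_h$. The compression of this operator to $\mathcal H\otimes\xi\cong\mathcal H$ is $\sum_g\varphi(g)\pi_g^\sigma(a_g)$, where
$$
\varphi(g)=\langle u_g\xi,\xi\rangle=\frac1{|K|}\sum_{h\in K,\ gh\in K}\omega(g,h).
$$
Compression does not increase norms, so the triangle inequality gives
$$
\|a\|_\sigma\le\|a\|_\tau+\sum_g|1-\varphi(g)|\,\|a_g\|.
$$
The sum defining $\varphi(g)$ omits exactly $|gK\setminus K|$ elements of $K$, and $|1-\omega(g,h)|=|\sigma(g,h)-\tau(g,h)|$. Hence $|1-\varphi(g)|$ is at most the bracket in (6). Interchanging $\sigma$ and $\tau$ completes the proof of (6).

Suppose $G$ is amenable and $\varepsilon>0$. Følner's criterion gives $K$ with $|gK\setminus K|<\varepsilon|K|$ for every $g$ in the finite support $F$ of $a$. The right side of (6) is then at most $2\varepsilon\|a\|_{\ell^1}$ whenever $|\sigma-\tau|<\varepsilon$ on the finite set $F\times K$. ∎

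To express the result in the language of bundles, we use the standard construction of a bundle topology, as Raeburn does [W, Theorem C.25]:

> Let $(E_p)_{p\in X}$ be C\*-algebras indexed by a compact Hausdorff space. Let $\mathcal S$ be a \*-algebra of sections such that $\{f(p):f\in\mathcal S\}=E_p$ for every $p$, and $p\mapsto\|f(p)\|$ is continuous for every $f\in\mathcal S$. Then $\bigsqcup_p E_p$ has a unique topology making it a continuous C\*-bundle in which every $f\in\mathcal S$ is continuous.

*Proof of Theorem B.*

**Continuity.** Let $x=\sum_i(z_i,b_i)\in\Gamma_c(q^*B)$, and put $a(\gamma)=\sum_i\gamma(z_i)b_i\in\Gamma_c(B)$. Then $\|\hat x(\gamma)\|=\|a(\gamma)\|_{\gamma\circ\zeta}$, so
$$
\big|\,\|\hat x(\gamma')\|-\|\hat x(\gamma)\|\,\big|
\le\|a(\gamma')-a(\gamma)\|_{\ell^1}
+\big|\,\|a(\gamma)\|_{\gamma'\circ\zeta}-\|a(\gamma)\|_{\gamma\circ\zeta}\big|.
$$
As $\gamma'\to\gamma$, the first term clearly tends to zero, and the second does by Proposition 2. Since the $\rho^\gamma$ are contractive, uniform approximation shows that $\gamma\mapsto\|\hat x(\gamma)\|$ is continuous for every $x\in C^*(q^*B)$.

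Each $\rho^\gamma$ is surjective, so the quoted construction gives the bundle $E$, and $x\mapsto\hat x$ is a homomorphism into $\Gamma(E)$. This already proves [R, Theorem 6.1].

**Injectivity.** It suffices to show that every irreducible representation $\pi$ of $C^*(q^*B)$ factors through some $\rho^\gamma$. For $z\in Z$, define a linear bijection $m_z$ of $\Gamma_c(q^*B)$ by $m_z(w,b)=(zw,b)$. By (3),
$$
(m_zx)^*(m_zy)=x^*y,\qquad m_z(xy)=x\,(m_zy),\qquad m_zm_w=m_{zw}.
$$
The first identity shows that $\pi(x)\xi\mapsto\pi(m_zx)\xi$ preserves inner products, and so defines a unitary $V_z$. The second shows that $V_z$ commutes with $\pi$. By Schur's lemma and the third identity, $V_z=\gamma(z)1$ for some $\gamma\in\widehat Z$.

Thus $\pi(z,b)=\gamma(z)\pi(1,b)$. By (3), the maps $b\mapsto\pi(1,b)$ then satisfy (1) for the cocycle $\gamma\circ\zeta$. They induce a representation $\pi'$ of $C^*(B(\gamma\circ\zeta))$, and $\pi=\pi'\circ\rho^\gamma$.

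**Surjectivity.** The range of $x\mapsto\hat x$ is closed. Since $\widehat{m_zx}(\gamma)=\gamma(z)\hat x(\gamma)$ for $x\in\Gamma_c(q^*B)$, the range is invariant under multiplication by the functions $\gamma\mapsto\gamma(z)$. By Stone–Weierstrass, it is a $C(\widehat Z)$-module.

Let $f\in\Gamma(E)$ and $\varepsilon>0$. At each point of $\widehat Z$, some $\hat x$ agrees with $f$, and so lies within $\varepsilon$ of $f$ on a neighbourhood of that point. A finite partition of unity combines these sections into an element of the range that is uniformly within $\varepsilon$ of $f$. Hence the range is $\Gamma(E)$. ∎

## 6. Other homogeneous relations

The proof of Theorem A used only that the Cuntz–Krieger relations are homogeneous. We record the general statement that it proves.

Give symbols $x_i$ degrees $g_i\in G$, and give $x_i^*$ degree $g_i^{-1}$. Let $\mathcal R$ be a set of \*-polynomials $R=\sum_w c_ww$, each a linear combination of nonempty words of a single degree. Suppose that the universal C\*-algebra $D$ generated by elements $s_i$ satisfying $R(s)=0$ for all $R\in\mathcal R$ exists. The closed spans $B_g\subset D$ of the words of degree $g$ form a Fell bundle $B$.

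Take $u=u^{\bar\sigma}$. By (4), substituting $u_{g_i}$ for $x_i$ in a word $w$ of degree $g$ gives $\kappa(w)u_g$ for some $\kappa(w)\in\mathbb T$. Put $R^\sigma=\sum_w c_w\kappa(w)w$.

**Proposition 3.** *The algebra $C^*(B(\sigma))$, with generators $t_i=\pi^\sigma_{g_i}(s_i)$, is universal for the relations $R^\sigma=0$, $R\in\mathcal R$.*

*Proof.* For a family $T=(T_i)$ in a C\*-algebra $A$, write $T\otimes u=(T_i\otimes u_{g_i})$. If $R$ has degree $g$, then
$$
R(T\otimes u)=R^\sigma(T)\otimes u_g. \tag{7}
$$
By Lemma 1, $w(t\otimes u)=\pi_g^\sigma(w(s))\otimes u_g$ for every word $w$ of degree $g$. Hence $\pi_g^\sigma(w(s))=\kappa(w)w(t)$. So the $t_i$ generate $C^*(B(\sigma))$ and satisfy $R^\sigma(t)=0$.

If $T$ satisfies the twisted relations, then (7) gives a homomorphism $\Phi$ on $D$ with $\Phi(s_i)=T_i\otimes u_{g_i}$. As in Section 4, $\Phi(b)=\rho_g(b)\otimes u_g$ for $b\in B_g$. By Lemma 1, $\rho$ represents $B(\sigma)$, and the induced homomorphism sends $t_i$ to $T_i$. ∎

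I do not claim the principle behind Proposition 3 as new. Meyer proves a related compatibility between cocycle deformation and C\*-hulls of graded \*-algebras [M, Theorem 12.3].

## References

[AP] J. Anderson and W. Paschke, *The rotation algebra*, Houston J. Math. 15 (1989), 1–26.

[BE] A. Buss and S. Echterhoff, *Deformation of Fell bundles*, arXiv:2402.04369.

[E] R. Exel, *Amenability for Fell bundles*, J. reine angew. Math. 492 (1997), 41–73.

[GS] M. Gerhold and O. M. Shalit, *Dilations of q-commuting unitaries*, arXiv:1902.10362.

[KP] A. Kumjian and D. Pask, *Higher rank graph C\*-algebras*, New York J. Math. 6 (2000), 1–20.

[KPS1] A. Kumjian, D. Pask and A. Sims, *On twisted higher-rank graph C\*-algebras*, Trans. Amer. Math. Soc. 367 (2015), 5177–5216; arXiv:1112.6233.

[KPS2] A. Kumjian, D. Pask and A. Sims, *On the K-theory of twisted higher-rank-graph C\*-algebras*, J. Math. Anal. Appl. 401 (2013), 104–113; arXiv:1211.1445.

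[M] R. Meyer, *Representations of \*-algebras by unbounded operators: C\*-hulls, local-global principle, and induction*, arXiv:1607.04472.

[R] I. Raeburn, *Deformations of Fell bundles and twisted graph algebras*, Math. Proc. Cambridge Philos. Soc. 161 (2016), 535–558; arXiv:1604.01118. Numbering follows the arXiv version.

[Ri] M. A. Rieffel, *Continuous fields of C\*-algebras coming from group cocycles and actions*, Math. Ann. 283 (1989), 631–643.

[W] D. P. Williams, *Crossed Products of C\*-Algebras*, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.

[Y] M. Yamashita, *Deformation of algebras associated with group cocycles*, arXiv:1107.2512.
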